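\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\newcommand{\E}{\mathbb E}
\newcommand{\calS}{\mathcal S}
\DeclareMathOperator{\CTR}{CTR}
\DeclareMathOperator{\OPT}{OPT}

\title{A Random-Suffix Truthful-in-Expectation Mechanism\\ for Cascade Position Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cascade position auction, a click on one advertisement hides all later ones, so each advertiser's click-through rate depends on the rest of the display. Chen and Xie gave a truthful-in-expectation mechanism with welfare factor 6 for arbitrary public click probabilities, and two other recent papers obtain factor 2. All three proofs solve a linear program and then delete advertisements with independent, individually calibrated coins. We give a simpler proof that needs neither step. The mechanism lists the advertisements of one matching and displays a random suffix of the list. When the cut is placed after each advertisement with probability proportional to its click probability, every advertisement is reached with the same probability. The lottery uses a single draw and has at most $K+1$ outcomes for display capacity $K$. The best matching is found by bisection, with maximum-weight bipartite matching as the only external tool. This proves every part of the Chen--Xie theorem, with factor 2 in place of 6.
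\end{abstract}

\section{Introduction}\label{sec:intro}
A platform that sells advertising by auction must choose a valuable display without knowing what a click is worth to each advertiser~\cite{EOS07,Varian07}. It therefore needs an allocation rule that is fast to compute, produces high welfare, and can be priced so that honest bidding is optimal.

These goals are harder to combine when users read in sequence and leave at their first click. In the cascade model of Balseiro et al.~\cite{Balseiro26}, each advertiser has its own click probability in each of $m$ positions, and the platform chooses both an assignment and a display order. A higher bid can then change which competitors precede the bidder, and so reduce its clicks.

Balseiro et al.\ gave a monotone $O(\log m)$ approximation and asked whether a monotone rule can achieve a constant factor. Three papers answered yes in October 2026. Chen and Xie~\cite{CX26} obtained factor 6. Liu et al.~\cite{Liu26} and, independently of them, Jiang, Gao, and Cai~\cite{JGC26} obtained factor 2 with shorter arguments.

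We give a simpler proof still. There are $n$ advertisers with bids $b=(b_i)$, at most $K$ advertisements may be shown, and $\OPT(b)$ is the largest reported welfare of any assignment in any order. The following statement is the main theorem of~\cite{CX26}, with 6 replaced by 2 and with the lottery listed explicitly.

\begin{thm}[Main result]\label{thm:main}
Let $p\in[0,1]^{n\times m}$ be a public rational matrix and let $0\le K\le\min(n,m)$. There is a randomized mechanism with the following properties at every nonnegative rational bid vector $b$.
\begin{enumerate}[leftmargin=*,itemsep=2pt,topsep=2pt]
\item It always displays an ordered matching of at most $K$ pairs, and its expected welfare is at least $\OPT(b)/2$.
\item Raising one advertiser's bid, with everything else fixed, never lowers that advertiser's expected click-through rate.
\item Its expected payments are exact and nonnegative, and they make truthful bidding a dominant strategy in expectation. They can be collected per click so that a truthful advertiser has nonnegative utility in every outcome.
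\item Its lottery has at most $K+1$ outcomes. These outcomes, their rational probabilities, and all payments are computable in deterministic polynomial bit time. The lottery can be sampled exactly from fair bits in expected polynomial bit time.
\end{enumerate}
\end{thm}

The proof rests on one observation. Write the advertisements of a matching in a list, and suppose that one of them has click probability $w$ and is reached with probability $c$. It removes probability $cw$ from the flow of readers. If the display \emph{begins} just after this advertisement with probability $cw$, the loss is replaced exactly, and the next advertisement is also reached with probability $c$. A random starting point thus cancels the cascade effect.

The resulting click rates are those that Liu et al.\ obtain by thinning, so the constant 2 and the objective we maximize are not new. Our contribution is the simpler route to them. It has no retention coins, polyhedra, or linear programs.

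Section~\ref{sec:related} compares the argument with earlier proofs. Sections~\ref{sec:model} and~\ref{sec:overview} give the model and the mechanism, and Sections~\ref{sec:bound}--\ref{sec:complexity} contain the proof. The appendix works through an example.

\section{Related Work}\label{sec:related}
\paragraph{Cascade auctions and thinning.}
The cascade click model appears in Craswell et al.~\cite{Craswell08}, and auctions for it in Kempe and Mahdian~\cite{KM08} and Aggarwal et al.~\cite{AFMP08}. For the model studied here, Chen and Xie~\cite{CX26} solve a linear relaxation, decompose its solution into matchings, split each matching into groups, and thin a random group.

The closest and simplest earlier proof we know is that of the basic mechanism of Liu et al.~\cite{Liu26}. It thins a single matching, using one coin per advertisement and a telescoping product, which gives up to $2^K$ possible displays. It selects the matching using integrality of the capped matching polytope, the Charnes--Cooper transformation, exact linear programming, and a recovery step. Jiang, Gao, and Cai~\cite{JGC26} use the same tools with a designated last advertisement. We keep the outline of~\cite{Liu26}, but replace the coins by one cut and the polyhedral argument by bisection. Both papers also contain refinements that we do not pursue.

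\paragraph{Thresholds, ratios, and payments.}
Our welfare bound is the threshold argument of prophet inequalities~\cite{SC84}. Gallego and Berbeglia~\cite{GB21} use it for assortment problems, and Liu et al.\ apply it to this auction. We run it directly on click-through rates, which avoids sorting the display or rewriting the optimum as an expected maximum. Balseiro et al.~\cite{Balseiro26} maximize a ratio of the same form for logit users. Linearizing a ratio and bisecting on its value are classical~\cite{Dinkelbach67,Lawler76}. Our payments are Clarke's pivot payments~\cite{Clarke71} over a fixed range of lotteries~\cite{DD13,LS11}, as in all three earlier mechanisms.

\paragraph{Contention resolution.}
Equalizing the chance that each element of a sequence is considered is also the goal of single-item online contention resolution. Alaei's scheme~\cite{Alaei14} does so with calibrated coins, much like thinning. Dughmi, Livanos, and Nuti~\cite{DLN26} study schemes that draw a random index and accept the first active element after it. We therefore claim no priority for the random starting point as a device. To our knowledge, it has not been used for cascade auctions before.

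\section{Model and Preliminaries}\label{sec:model}
Advertiser $i\in\{1,\dots,n\}$ has a private value $v_i\ge0$ per click and bids $b_i\ge0$. If it is placed in position $j\in\{1,\dots,m\}$ and the user reaches it, it is clicked with the public probability $p_{ij}$. The user stops after one click. All these numbers are rationals, encoded in binary and in lowest terms. For a pair $e=(i,j)$, write $p_e=p_{ij}$ and $b_e=b_i$.

\begin{defn}[Matchings and allocations]\label{def:allocation}
A \emph{matching} is a set of at most $K$ pairs, possibly empty, in which no advertiser or position is repeated. An \emph{allocation} $A=(e_1,\dots,e_\ell)$ is a matching listed in some order. The advertiser $i$ of $e_r$ has click-through rate
\begin{equation}\label{eq:ctr}
\CTR_i(A)=p_{e_r}\prod_{s<r}(1-p_{e_s}),
\end{equation}
and an advertiser absent from $A$ has rate zero. The welfare of $A$ is $W(b,A)=\sum_i b_i\CTR_i(A)$, and $\OPT(b)$ is its maximum over all allocations.
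\end{defn}

Every subset of a matching is a matching. Also $\sum_i\CTR_i(A)\le1$, since at most one click occurs.

A mechanism maps bids to a lottery over allocations and to expected payments $t_i(b)$. Let $y_i(b)$ be the expected click-through rate of $i$. The mechanism is \emph{truthful in expectation} if, for all $i$, $v_i$, and other bids $b_{-i}$, the utility $v_iy_i(b)-t_i(b)$ is maximized by $b_i=v_i$.

We use one external result. Given rational weights of any sign on the pairs, a maximum-weight matching with at most $K$ pairs can be found in deterministic polynomial bit time. The Hungarian method does this, because it finds a heaviest matching of each cardinality~\cite[Section~17.2]{Schrijver03}.

\section{Overview of the Mechanism}\label{sec:overview}
For a matching $M$, let $p(M)=\sum_{e\in M}p_e$. Define the target click rates
\begin{equation}\label{eq:target}
q_i(M)=\frac{p_{ij}}{1+p(M)}\qquad\text{for }(i,j)\in M,
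\end{equation}
with $q_i(M)=0$ if $i$ is unmatched. Their welfare and its maximum over matchings are
\begin{equation}\label{eq:ratio}
R(b,M)=\sum_i b_iq_i(M)=\frac{\sum_{e\in M}b_ep_e}{1+p(M)},
\qquad V(b)=\max_M R(b,M).
\end{equation}
The mechanism finds a matching $M^*(b)$ attaining $V(b)$, displays a random suffix of it, and charges pivot payments. Any deterministic choice of maximizer will do, and we take the one returned by the algorithm of Section~\ref{sec:complexity}.

Section~\ref{sec:bound} shows that $V(b)\ge\OPT(b)/2$, and Section~\ref{sec:suffix} shows that the random suffix delivers the rates~\eqref{eq:target}. Incentives then follow from exact maximization (Section~\ref{sec:mechanism}).

\section{A Ratio Bound on Cascade Welfare}\label{sec:bound}
Clearing the denominator in~\eqref{eq:ratio} gives, for every matching $M$ and real $\tau$,
\begin{equation}\label{eq:linear}
\sum_{e\in M}(b_e-\tau)p_e-\tau=\bigl(1+p(M)\bigr)\bigl(R(b,M)-\tau\bigr).
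\end{equation}
This identity yields both the welfare bound and, later, the algorithm.

\begin{lem}[Upper bound on the optimum]\label{lem:upper}
For all $b\ge0$, we have $\OPT(b)\le2V(b)$.
\end{lem}
\begin{proof}
Put $\tau=V(b)\ge0$. Given an allocation $A$, let $M$ be the matching formed by its pairs with $b_e>\tau$. Then
\[
W(b,A)-\tau\;\le\;\sum_i(b_i-\tau)\CTR_i(A)\;\le\;\sum_{e\in M}(b_e-\tau)p_e\;\le\;\tau .
\]
The first inequality uses $\sum_i\CTR_i(A)\le1$. The second drops nonpositive terms and bounds each remaining rate by $p_e$. The third follows from~\eqref{eq:linear}, since $R(b,M)\le\tau$.
\end{proof}

\section{Exact Click Rates from a Random Suffix}\label{sec:suffix}
We now realize the target rates by a lottery that does not involve the bids.

\begin{construction}[The suffix lottery $\calS(M)$]\label{con:suffix}
List the matching $M$ as $e_1,\dots,e_\ell$, in increasing order of position. Put
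\[
w_0=1,\qquad w_k=p_{e_k}\quad(1\le k\le\ell),\qquad c=\frac1{1+p(M)}.
\]
Draw $k\in\{0,\dots,\ell\}$ with probability $cw_k$, and display $(e_{k+1},\dots,e_\ell)$.
\end{construction}

These probabilities sum to one. Each of the $\ell+1\le K+1$ outcomes is an allocation, and $k=\ell$ gives the empty display.

\begin{lem}[Equal reach]\label{lem:suffix}
If $A\sim\calS(M)$, then $\E[\CTR_i(A)]=q_i(M)$ for every advertiser $i$.
\end{lem}
\begin{proof}
Let $x_r$ be the probability that $e_r$ is displayed and the user reaches it. Then $x_1=\Pr(k=0)=c$. The user reaches $e_{r+1}$ in two disjoint ways: by reaching $e_r$ and not clicking, or because the display begins at $e_{r+1}$. Hence
\[
x_{r+1}=(1-w_r)\,x_r+w_r\,c ,
\]
and $x_r=c$ for all $r$ by induction. So $e_r$ is clicked with probability $c\,p_{e_r}$, as required. Unmatched advertisers are never displayed.
\end{proof}

\section{Welfare and Incentive Guarantees}\label{sec:mechanism}
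At bids $b$, the mechanism displays $A(b)\sim\calS(M^*(b))$. Lemmas~\ref{lem:suffix} and~\ref{lem:upper} give
\begin{equation}\label{eq:welfare}
y_i(b)=q_i(M^*(b)),\qquad \E[W(b,A(b))]=V(b)\ge\OPT(b)/2 .
\end{equation}
The expected payment of advertiser $i$ is
\begin{equation}\label{eq:payment}
t_i(b)=b_iy_i(b)-V(b)+V(0,b_{-i}),
\end{equation}
where $(0,b_{-i})$ is $b$ with $b_i$ replaced by zero. It is collected by charging the price $\gamma_i(b)=t_i(b)/y_i(b)$ when $i$ is clicked, with $\gamma_i(b)=0$ if $y_i(b)=0$.

\begin{prop}[Monotonicity, truthfulness, and individual rationality]\label{prop:truthful}
The rate $y_i(b)$ is nondecreasing in $b_i$, and the mechanism is truthful in expectation. Moreover, $0\le\gamma_i(b)\le b_i$ and $t_i(b)=\gamma_i(b)y_i(b)$.
\end{prop}
\begin{proof}
Fix $i$ and $b_{-i}$, and write $V(a)$, $y(a)$, $t(a)$ for $V$, $y_i$, $t_i$ at the bids $(a,b_{-i})$. The matching chosen at bid $a$ is still available at bid $v$, where its value is $V(a)+(v-a)y(a)$. Therefore
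\begin{equation}\label{eq:key}
V(v)\ge V(a)+(v-a)\,y(a)\qquad(a,v\ge0).
\end{equation}
Adding~\eqref{eq:key} to its copy with $a$ and $v$ exchanged gives $(v-a)(y(v)-y(a))\ge0$, which is monotonicity. An advertiser with value $v$ who bids $a$ has utility
\[
v\,y(a)-t(a)=V(a)+(v-a)y(a)-V(0)\le V(v)-V(0),
\]
with equality at $a=v$. This is truthfulness.

Taking $v=0$ in~\eqref{eq:key} gives $t(a)\ge0$. Taking $a=0$ shows that $V(v)\ge V(0)$ for all $v$, so $t(a)\le a\,y(a)$ by~\eqref{eq:payment}. These two bounds give the claims about $\gamma_i$, including when $y(a)=0$.
\end{proof}

Thus the per-click charges have expectation $t_i(b)$. A truthful advertiser gains $v_i-\gamma_i(b)\ge0$ when clicked and zero otherwise.

\section{Exact Computation and Sampling}\label{sec:complexity}
Let $L$ be the input length, let $D\le2^L$ be the product of the denominators of all entries of $p$ and $b$, and put $U=(K+1)D$. The numbers $Dp_e$ and $Db_ep_e$ are integers. Hence every $R(b,M)$ is a fraction with denominator $D(1+p(M))\le U$, and two distinct such values differ by at least $U^{-2}$.

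\begin{prop}[Polynomial-time construction]\label{prop:polytime}
A maximizer $M^*(b)$, the lottery $\calS(M^*(b))$, and all $t_i(b)$ and $\gamma_i(b)$ can be computed exactly in deterministic polynomial bit time.
\end{prop}
\begin{proof}
Maintain a matching $M$ and numbers $\alpha,\beta$ such that
\[
\alpha\le R(b,M)\le V(b)\le\beta .
\]
Start with $M=\varnothing$, $\alpha=0$, and $\beta=\max_ib_i$. While $\beta-\alpha\ge U^{-2}$, put $\tau=(\alpha+\beta)/2$ and find a maximum-weight matching $M'$ for the weights $(b_e-\tau)p_e$. Identity~\eqref{eq:linear} justifies the following update.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item If $M'$ has weight at least $\tau$, then $R(b,M')\ge\tau$. Set $M\gets M'$ and $\alpha\gets\tau$.
\item Otherwise every matching has weight below $\tau$, so $V(b)<\tau$. Set $\beta\gets\tau$.
\end{itemize}
The interval halves in each round, so there are $O(L)$ rounds and each $\tau$ has $O(L)$ bits. At the end $0\le V(b)-R(b,M)<U^{-2}$, which forces $R(b,M)=V(b)$.

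Running the algorithm $n$ more times gives the values $V(0,b_{-i})$. The lottery and payments then follow from Construction~\ref{con:suffix}, \eqref{eq:welfare}, and~\eqref{eq:payment} by arithmetic on $O(L)$-bit rationals.
\end{proof}

\begin{prop}[Sampling from fair bits]\label{prop:sampling}
The lottery $\calS(M)$ can be sampled exactly in expected polynomial bit time.
\end{prop}
\begin{proof}
The integers $Dw_0,\dots,Dw_\ell$ have sum $N\le U$. Split $\{0,\dots,N-1\}$ into consecutive blocks of these lengths. Draw an integer from $\lceil\log_2N\rceil$ fair bits, repeat until it is below $N$, and let $k$ be the index of its block. Then $k$ has probability $Dw_k/N=cw_k$. Each attempt succeeds with probability greater than $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construction~\ref{con:suffix} and~\eqref{eq:welfare} give part~1. Proposition~\ref{prop:truthful} gives parts~2 and~3. Part~4 follows from Construction~\ref{con:suffix} and Propositions~\ref{prop:polytime} and~\ref{prop:sampling}. No step excludes $K=0$, zero bids, or click probabilities equal to $0$ or $1$.
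\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}
One random cut is enough to give every advertisement in a matching the same reach. With this lottery, the truthful constant-factor theorem for cascade auctions needs only a threshold inequality, pivot payments, and bisection.

The proof of Lemma~\ref{lem:suffix} works for any listing of the matching. It therefore also covers the fixed editorial order considered by Liu et al.~\cite{Liu26}. For a nonempty matching, conditioning on $k<\ell$ removes the empty display and raises the common reach to $1/(1+p(M)-p_{e_\ell})$. These are the designated-last rates of Jiang, Gao, and Cai~\cite{JGC26}, again obtained from a single draw.

The factor 2 is tight for our mechanism, as one advertiser with click probability one shows. It would be interesting to know whether an equally short argument can use the freedom to reorder advertisements to obtain a smaller factor.

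\appendix
\section{A Worked Example}\label{app:example}
We use the click matrix from the example in~\cite{CX26}. It has $n=m=K=3$, diagonal entries $4/5$, $3/5$, $1/5$, and zeros elsewhere. Let $b=(3,4,5)$. The diagonal matching $M$ has $p(M)=8/5$ and $R(b,M)=29/13$. Every bid exceeds $29/13$, so $M$ has maximum weight at $\tau=29/13$, and~\eqref{eq:linear} shows that it attains $V(b)$. Its suffix lottery is as follows.
\[
\begin{array}{c|c|ccc}
\text{advertisers shown}&\text{probability}&\CTR_1&\CTR_2&\CTR_3\\\hline
(1,2,3)&5/13&4/5&3/25&2/125\\
(2,3)&4/13&0&3/5&2/25\\
(3)&3/13&0&0&1/5\\
\text{none}&1/13&0&0&0\\\hline
\text{expectation}&&4/13&3/13&1/13
\end{array}
\]
Each expected rate is $c=5/13$ times the corresponding diagonal entry. With the first bid set to zero, the best matching uses advertisers 2 and 3 and has value $17/9$. Hence $t_1(b)=12/13-29/13+17/9=68/117$, and advertiser 1 pays $17/9$ per click.

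\end{document}
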